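\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cof}{\mathrm{cof}(\mathcal{N})}

\title{A short proof that less than $2^{\omega}$ many translates of a
compact nullset may cover the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Elekes's theorem that every perfect set has
uncountable intersection with some translate of the Erd\H os--Kakutani
compact nullset $C_0$. The lemma behind it also yields the consistent
covering of $\RR$ by less than $2^\omega$ many translates of $C_0$.
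\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 28E15; Secondary 03E17,
03E35}}
\insert\footins{\footnotesize{Key Words: compact nullset, factorial
expansion, translate, perfect set, covering}}

\bigskip

Gruenhage asked whether less than continuum many translates of a compact
nullset can consistently cover $\RR$. Darji and Keleti \cite{DK} asked
whether for every compact nullset there is a perfect set that meets each of
its translates in a countable set, which would rule out such a covering.
Elekes \cite{E} announced the answers, and the details appeared in a paper
with Stepr\=ans \cite{ES}. Our aim is to simplify the proofs.

The argument of \cite{ES} fits a tree of intervals to the factorial digits,
keeps the perfect set away from their endpoints, and then follows the carries
in an infinite addition. Fremlin \cite{F} gives a recursive proof that works
in the interiors of the successive approximations to the nullset. (It also
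allows the omitted intervals to be placed arbitrarily, which ours does not.)

From \cite{E,ES} we keep the idea of passing to a thin set and counting the
excluded digits. Two changes remove the rest of the work. We cover by
$C_0+\QQ$ instead of $C_0$, so that finitely many wrong digits do no harm.
And we read the $n$th digit of $t$ from $n!\,t$ modulo $n$, much as in
Fourier's proof that $e$ is irrational. Each digit of the translation is then
chosen independently of the others, no carries are computed, and any Cantor
set whose intervals shrink fast enough will do.

\bigskip

The nullset goes back to Erd\H os and Kakutani \cite{EK}.

\begin{definition}\upshape
Let
\[
C_0=\Bigl\{\,\sum_{n=2}^{\infty}\frac{d_n}{n!}\ \Bigm|\
d_n\in\{0,1,\dots,n-2\}\text{ for all }n\Bigr\}.
\]
\end{definition}

This set is a continuous image of a product of finite sets, so it is compact.
For each $n$ it is covered by $(n-1)!$ intervals of length $1/n!$, so it is
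null. The question of Darji and Keleti is settled by the next result, in
which perfect sets are understood to be nonempty.

\begin{theorem}[Elekes]\label{perfect}
If $P\subset\RR$ is perfect, then $(C_0+x)\cap P$ is uncountable for some
$x\in\RR$.
\end{theorem}

Every real $t$ can be written as an integer plus $\sum_{n\ge2}t_n/n!$ with
digits $t_n\in\{0,\dots,n-1\}$. Any such expansion satisfies
\begin{equation}\label{digit}
n!\,t\in t_n+[0,1]+n\ZZ,
\end{equation}
since multiplication by $n!$ turns the earlier terms into multiples of $n$,
while the later terms add up to at most $\sum_{m>n}(m-1)/m!=1/n!$.
Put $\e_k=1/(3^{k+1})!$.

\begin{lemma}\label{key}
For $k=0,1,\dots$ let $F_k\subset\RR$ have at most $2^k$ elements. Then
countably many translates of $C_0$ cover the set
\[
Y=\{y\in\RR\mid y\in F_k+[-\e_k,\e_k]\text{ for all large }k\}.
\]
\end{lemma}

\noindent\textbf{Proof.}
Given $n$, let $k$ be such that $3^k\le n<3^{k+1}$. Choose a digit
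$x_n\in\{0,\dots,n-1\}$ with
\begin{equation}\label{choice}
x_n\notin n!\,F_k+[-2,2]+n\ZZ.
\end{equation}
Each point of $F_k$ excludes at most five digits, and $5\cdot2^k<n$ for large
$n$, so this is possible for all large $n$. Let the remaining $x_n$ be $0$,
and set $x=\sum_{n\ge2}x_n/n!$.

Let $y\in Y$ and expand $t=y-x$. If $t_n=n-1$, then (\ref{digit}), applied to
$x$ and to $t$, gives
\[
n!\,y=n!\,x+n!\,t\in x_n+[-1,1]+n\ZZ.
\]
For large $n$ this contradicts (\ref{choice}), because $\e_k\le1/n!$ and so
$n!\,y\in n!\,F_k+[-1,1]$. Thus $t_n\le n-2$ for all large $n$, and hence
$t\in C_0+\QQ$. We have shown that $Y\subset C_0+\QQ+x$.
\ep

\noindent\textbf{Proof of Theorem \ref{perfect}.}
Run the usual Cantor construction with nondegenerate closed intervals centred
at points of $P$, using $2^k$ disjoint intervals of length at most $\e_k$ at
stage $k$. This is possible as $P$ has no isolated points. The resulting
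Cantor set lies in $P$, as $P$ is closed. It also lies in $Y$, if $F_k$ is
the set of centres at stage $k$. So one of the countably many translates
given by Lemma \ref{key} contains uncountably many points of $P$.
\ep

We turn to Gruenhage's question. The axiom $CPA$ of Ciesielski and
Pawlikowski \cite{CP2} holds in the iterated Sacks model, so it is consistent
with $ZFC$. We need only its weak form $CPA_{\rm cube}$ \cite{CP1}, for the
space $\RR$. A \emph{cube} is a product $\prod_{i<\omega}K_i$ of perfect
subsets of the Cantor space. This form of the axiom asserts that
$2^\omega=\omega_2$ and that the following holds.

\begin{quote}
Let $\mathcal E$ be a family of perfect subsets of $\RR$ such that every
continuous injection of a cube into $\RR$ maps some subcube onto a member of
$\mathcal E$. Then at most $\omega_1$ members of $\mathcal E$ cover all but
at most $\omega_1$ reals.
\end{quote}

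\begin{theorem}[Elekes]\label{cover}
Under $CPA$ the real line is the union of $\omega_1<2^\omega$ translates of
$C_0$.
\end{theorem}

\noindent\textbf{Proof.}
It suffices to show that the axiom applies to the family $\mathcal E$ of
perfect sets that can be covered by countably many translates of $C_0$, since
the leftover reals can be covered one at a time.

Let $f\colon\prod_iK_i\to\RR$ be a continuous injection of a cube. Split
$\omega$ into infinite sets $N_i$ and identify each $K_i$ homeomorphically
with the power set $\mathcal P(N_i)$, so that the cube becomes
$\mathcal P(\omega)$. By uniform continuity there are $m_0<m_1<\dots$ such
that $|f(A)-f(B)|\le\e_k$ whenever $A$ and $B$ agree below $m_k$. Any large
enough $m_k$ will serve, so we may arrange that $M=\{m_0,m_1,\dots\}$ meets
every $N_i$ in an infinite set. Then $\mathcal P(M)$ is a subcube. Its image
is perfect, and it lies in the set $Y$ of Lemma \ref{key} for
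\[
F_k=\{f(B)\mid B\subset\{m_0,\dots,m_{k-1}\}\}.
\]
Hence this image belongs to $\mathcal E$.
\ep

\noindent\textbf{Remark.}
The use of slaloms in place of $CPA$ is due to Stepr\=ans (see \cite{E}). It
leads to the $ZFC$ theorem of \cite{ES} that $\cof$ translates of $C_0$ cover
$\RR$, where $\cof$ is the cofinality of the null ideal. This too follows
from Lemma \ref{key}. By Bartoszy\'nski's theorem \cite[Theorem 2.3.9]{BJ},
with $\omega$ replaced by the countable set $\QQ$, there are $\cof$ sequences
$(F_k)$ of finite subsets of $\QQ$ with $\sum_{k\ge1}|F_k|/k^2<\infty$ and
the following property: for every sequence $(q_k)$ of rationals, one of them
satisfies $q_k\in F_k$ for all large $k$. After emptying finitely many terms
of each sequence we have $|F_k|\le2^k$ for all $k$. Given $y\in\RR$, take
$q_k$ within $\e_k$ of $y$. This shows that the $\cof$ corresponding sets $Y$
cover $\RR$, and the lemma applies to each of them.

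\end{document}
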